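% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes
\def\wA{\widetilde A}
\def\comega{\overline\Omega}
\def\vol{\operatorname{vol}}

\topmatter
\title
An elementary proof of the spectral asymptotics for the mixed resolvent difference
\endtitle
\abstract
Let $A$ be a second-order symmetric strongly elliptic operator on a smooth bounded open set in ${\Bbb R}^n$, with a Robin condition on a part $\Sigma_+$ of the boundary and the Dirichlet condition elsewhere. Grubb showed that the singular values of the difference between this resolvent and the Dirichlet resolvent satisfy $s_jj^{2/(n-1)}\to C_{0,+}^{2/(n-1)}$. We give a short proof without pseudodifferential calculus and without any analysis at $\partial\Sigma_+$. The inequalities of Hardy and Cauchy--Schwarz place $1/(2s_j)$, asymptotically, between the Neumann and Dirichlet eigenvalues of a Laplacian on $\Sigma_+$, and the classical Weyl law applies. The proof allows variable coefficients and can be refined to give a remainder estimate. We also prove the accompanying Kre\u\i{}n formula and its regularity statement directly.
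\endabstract
\subjclass 35J25, 35P20, 47A75 \endsubjclass
\keywords
Zaremba problem; resolvent difference; Krein resolvent formula; Weyl law; minimum-maximum principle
\endkeywords
\endtopmatter
\rightheadtext{The mixed resolvent difference}
\document

Birman \cite{B62} proved that passing from the Dirichlet condition to a mixed condition changes the resolvent of a second-order elliptic operator by an operator with singular values $O(j^{-2/(n-1)})$. Grubb \cite{G11} found a Kre\u\i{}n formula for this operator and deduced an asymptotic formula when the principal part is $-\Delta$. In \cite{G15} she extended it to variable coefficients.

Both proofs describe the inverse of the Dirichlet-to-Neumann operator truncated to $\Sigma_+$. The first uses Eskin's factorization and spectral estimates for operators with nonsmooth symbols. The second uses the calculus of operators with the $\frac12$-transmission property. Both also need Laptev's estimates for truncated pseudodifferential operators, and an asymptotic formula for products of such operators. There is moreover the general theory of Birman and Solomyak \cite{BS79} for quotients of forms on solutions of elliptic equations, extended to piecewise smooth boundaries by Suslina \cite{S85}. It rests on the spectral asymptotics of pseudodifferential operators of negative order.
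\medskip

We show here that Weyl's law for the Dirichlet and Neumann Laplacians on $\Sigma_+$ is the only asymptotic result needed. A one-term approximation of the Poisson operator reduces the problem to the quotient of the $H^{\frac12}$- and $H^{-\frac12}$-norms of functions supported in $\Sigma_+$. The main observation is that
$$
\frac{\|\varphi\|_{L_2}}{\|\varphi\|_{H^{-1}}}\le
\frac{\|\varphi\|_{H^{1/2}}}{\|\varphi\|_{H^{-1/2}}}\le
\frac{\|\varphi\|_{H^{1}}}{\|\varphi\|_{L_2}} .
$$
The quotient on the right is that of the Dirichlet problem on $\Sigma_+$. The one on the left is bounded below, by duality, in terms of the Neumann problem on $\Sigma_+$. This replaces the whole study of truncated operators.

Several ideas come from earlier work. The variational description of the eigenvalues is Birman's \cite{B62}. Passing to forms on the boundary and discarding compact terms is the scheme of \cite{BS79}. Elementary comparisons with the boundary Laplacian are known for Steklov eigenvalues: see Provenzano and Stubbe \cite{PS19}, the account of H\"ormander's method in \cite{GKLP22}, and \cite{BKPS10} for mixed Steklov problems. Our two-sided bound has analogues for the fractional Laplacian. On the Dirichlet side there are the bound of Chen and Song \cite{CS05} and its proof by convexity in Kwa\'snicki, Laugesen and Siudeja \cite{KLS19}; on the Neumann side, see Nazarov \cite{N22}. The regularity proof in Section 3.2 follows the translation method of Savar\'e \cite{S97}.

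\head 1. Introduction \endhead

Let $\Omega\subset{\Bbb R}^n$, $n\ge2$, be bounded, open and smooth, with boundary $\Sigma$ of dimension $m=n-1$. Let $\Sigma_+\subset\Sigma$ be a smooth subset, that is, a nonempty compact $m$-dimensional submanifold with smooth, possibly empty, boundary. Put
$$
\aligned
Au&=-{\sum}_{j,k=1}^n\partial_j(a_{jk}\partial_ku)+a_0u,\\
a(u,v)&={\sum}_{j,k=1}^n(a_{jk}\partial_ku,\partial_jv)+(a_0u,v).
\endaligned\tag1.1
$$
The coefficients are real and in $C^\infty(\comega)$, and $(a_{jk})$ is symmetric and positive definite on $\comega$. With $(n_1,\dots,n_n)$ the interior unit normal and $b\in L_\infty(\Sigma)$ real, the boundary operators are
$$
\gamma_0u=u|_\Sigma,\qquad \nu u={\sum}_{j,k}n_j\gamma_0(a_{jk}\partial_ku),\qquad \chi u=\nu u-b\gamma_0u .
$$
We write $A_\gamma$ for the Dirichlet realization, and $\wA=A_{\chi,\Sigma_+}$ for the realization with $\chi u=0$ on $\Sigma_+^\circ$ and $\gamma_0u=0$ on $\Sigma\setminus\Sigma_+$. Our subject is
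$$
G_\lambda=(\wA-\lambda)^{-1}-(A_\gamma-\lambda)^{-1},\qquad \lambda\in\varrho(\wA)\cap\varrho(A_\gamma).
$$

Section 2 collects the definitions and the classical facts that we use. Section 3 proves the first theorem of \cite{G11}. It concerns the operator $L^\lambda\colon X\to X^*$ that the extension theory of \cite{G68} associates with $\wA-\lambda$; the notation is explained in Section 3.1.

\proclaim{Theorem A} Let $b$ be smooth and $\lambda\in\varrho(A_\gamma)$. Then $X=H_0^{-\frac12}(\Sigma_+)$, the operator $L^\lambda$ acts as $-P^\lambda_{\gamma,\chi,+}=-r^+\chi K_\gamma^\lambda e^+$, and $D(L^\lambda)\subset H_0^{1-\varepsilon}(\Sigma_+)$ for every $\varepsilon>0$. If also $\lambda\in\varrho(\wA)$, then $L^\lambda$ maps its domain bijectively onto $X^*$, and
$$
G_\lambda=-K^\lambda_{\gamma,X}(P^\lambda_{\gamma,\chi,+})^{-1}(K^{\bar\lambda}_{\gamma,X})^*.\tag1.2
$$
\endproclaim

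Section 4, which is independent of Section 3, proves the asymptotic formula. Let $g$ be the Riemannian metric $(a_{jk})^{-1}$ on $\comega$, let $g_0$ be the metric it induces on $\Sigma$, and let $\omega_m$ be the volume of the unit ball in ${\Bbb R}^m$.

\proclaim{Theorem B} For every $\lambda\in\varrho(\wA)\cap\varrho(A_\gamma)$, the singular values of $G_\lambda$ satisfy
$$
\lim_{j\to\infty}s_j(G_\lambda)j^{2/m}=C_{0,+}^{2/m},\qquad
C_{0,+}=\frac{\omega_m\vol_{g_0}(\Sigma_+)}{2^{m/2}(2\pi)^m}.\tag1.3
$$
\endproclaim

For $A=-\Delta+a_0$, $\vol_{g_0}$ is the Euclidean area and this is Theorem B of \cite{G11}. The constants agree, since the integrand in formula (1.11) there equals $2^{-m/2}$ on the sphere $|\xi'|=1$, which has measure $m\omega_m$.

The proof of Theorem B is complete at the end of Section 4.4. Section 4.5 is a supplement showing that $s_j(G_0)=C_{0,+}^{2/m}j^{-2/m}+O(j^{-3/m})$ under the positivity convention of Section 2.1. The possibility of a remainder of lower order was raised at the end of \cite{G11}.

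\head 2. Preliminaries \endhead

\subhead 2.1 Spaces and realizations \endsubhead

The norm in $H^s(\Omega)$ is denoted $\|u\|_s$, and $a[u]$ means $a(u,u)$. The elements of $H^s(\Sigma)$ supported in $\Sigma_+$ form the space $H_0^s(\Sigma_+)$, in which $C_0^\infty(\Sigma_+^\circ)$ is dense. Its dual is the space of restrictions $H^{-s}(\Sigma_+^\circ)$. The inclusion $e^+\colon H_0^s(\Sigma_+)\to H^s(\Sigma)$ has as adjoint the restriction $r^+$ to $\Sigma_+^\circ$. Set
$$
\gathered
a_\chi(u,v)=a(u,v)+(b\gamma_0u,\gamma_0v)_{L_2(\Sigma)},\\
Y=H_0^{\frac12}(\Sigma_+),\qquad V=\{u\in H^1(\Omega)\mid\gamma_0u\in Y\}.
\endgathered
$$
By definition, $A_\gamma$ and $\wA$ are the selfadjoint operators in $L_2(\Omega)$ given by $a_\chi$ on $H_0^1(\Omega)$ and on $V$, respectively. Adding a constant to $a_0$ only translates $\lambda$. {\it We therefore assume that $a$ and $a_\chi$ are scalar products on $H^1(\Omega)$ equivalent to the usual one.}

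We use the trace theorems, Rellich's compactness theorem, and the fact that $D(A_\gamma)\subset H^2(\Omega)$; see \cite{LM68}. We also use Hardy's inequality for $H^1$-functions with values in a Hilbert space:
$$
\int_0^\delta t^{-2}\|w(t)\|^2\,dt\le4\int_0^\delta\|w'(t)\|^2\,dt\quad\text{when }w(0)=0.\tag2.1
$$

\subhead 2.2 Weyl's law \endsubhead

Let $d\sigma$ be a smooth positive density on $\Sigma$. Consider in $L_2(\Sigma_+,d\sigma)$ the form
$$
\int_{\Sigma_+}\bigl(|d\varphi|_{g_0}^2+|\varphi|^2\bigr)\,d\sigma\tag2.2
$$
with domain $H_0^1(\Sigma_+)$ or $H^1(\Sigma_+^\circ)$. These are the Dirichlet and Neumann problems for a second-order differential operator with principal symbol $|\xi'|_{g_0}^2$. Let $\beta_j^D$ and $\beta_j^N$ be the square roots of their eigenvalues, in nondecreasing order and with multiplicities. Weyl's law states that both sequences satisfy
$$
\beta_j=\kappa j^{1/m}+o(j^{1/m}),\qquad \kappa=2\pi\bigl(\omega_m\vol_{g_0}(\Sigma_+)\bigr)^{-1/m}.\tag2.3
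$$
See \cite{CH53}, Ch.\ VI, for the classical method, and \cite{SV97}, Sect.\ 1.2, for a general statement. The latter gives the remainder $O(1)$ in (2.3), which for $m=1$ follows from Sturm--Liouville theory. This remainder is used only in Section 4.5.

\head 3. The Kre\u\i{}n resolvent formula \endhead

In this section $b$ is smooth.

\subhead 3.1 The boundary operator \endsubhead

For $u,v\in H^1(\Omega)$ with $Au\in L_2(\Omega)$ we have Green's formula
$$
(Au,v)-a_\chi(u,v)=(\chi u,\gamma_0v),\tag3.1
$$
where $\chi u\in H^{-\frac12}(\Sigma)$. Since $C_0^\infty(\Sigma_+^\circ)$ is dense in $Y$, it shows that
$$
D(\wA)=\{u\in V\mid Au\in L_2(\Omega),\ r^+\chi u=0\}.\tag3.2
$$

For $\lambda\in\varrho(A_\gamma)$ and $\varphi\in H^{\frac12}(\Sigma)$, let $K_\gamma^\lambda\varphi\in H^1(\Omega)$ be the solution of $(A-\lambda)z=0$, $\gamma_0z=\varphi$. Take $u=(A_\gamma-\lambda)^{-1}f\in H^2(\Omega)$ and $v=K_\gamma^{\bar\lambda}\varphi$ in (3.1). This gives $(f,K_\gamma^{\bar\lambda}\varphi)=(\chi u,\varphi)$. Hence $K_\gamma^{\bar\lambda}$ extends to a bounded operator $H^{-\frac12}(\Sigma)\to L_2(\Omega)$, with adjoint
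$$
(K_\gamma^{\bar\lambda})^*=\chi(A_\gamma-\lambda)^{-1}\colon L_2(\Omega)\to H^{\frac12}(\Sigma).\tag3.3
$$
The adjoint is surjective, because $\{\gamma_0,\chi\}$ maps $H^2(\Omega)$ onto $H^{\frac32}(\Sigma)\times H^{\frac12}(\Sigma)$.

The objects in Theorem A are defined as follows. The domain $D(L^\lambda)$ is $\gamma_0D(\wA)$, and $X$ is its closure in $H^{-\frac12}(\Sigma)$. The operator $K^\lambda_{\gamma,X}$ is the restriction of $K_\gamma^\lambda$ to $X$, and
$$
L^\lambda\gamma_0u=(K^{\bar\lambda}_{\gamma,X})^*(A-\lambda)u\quad\text{for }u\in D(\wA).\tag3.4
$$

\proclaim{Proposition 3.1} One has $X=H_0^{-\frac12}(\Sigma_+)$, and $L^\lambda$ acts as $-P^\lambda_{\gamma,\chi,+}$. For $\lambda\in\varrho(\wA)\cap\varrho(A_\gamma)$, $L^\lambda$ is bijective and {\rm (1.2)} holds.
\endproclaim

\demo{Proof} Each $\varphi\in C_0^\infty(\Sigma_+^\circ)$ is the trace of some $u\in H^2(\Omega)$ with $\chi u=0$. By (3.2), $C_0^\infty(\Sigma_+^\circ)\subset D(L^\lambda)\subset Y$, and this identifies $X$. It follows that $(K^{\bar\lambda}_{\gamma,X})^*=r^+(K_\gamma^{\bar\lambda})^*$, which maps onto $X^*=H^{\frac12}(\Sigma_+^\circ)$.

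Let $u\in D(\wA)$, $f=(A-\lambda)u$ and $\varphi=\gamma_0u$. Then
$$
u=(A_\gamma-\lambda)^{-1}f+K_\gamma^\lambda\varphi.\tag3.5
$$
Applying $r^+\chi$ and using (3.2)--(3.4), we get $0=L^\lambda\varphi+P^\lambda_{\gamma,\chi,+}\varphi$.

Now let $\lambda\in\varrho(\wA)$ as well. Then $f$ runs through $L_2(\Omega)$, so $L^\lambda$ is surjective by (3.4). If $L^\lambda\varphi=0$, then $K_\gamma^\lambda\varphi\in\ker(\wA-\lambda)$ by (3.2), so $\varphi=0$. Inserting $\varphi=(L^\lambda)^{-1}(K^{\bar\lambda}_{\gamma,X})^*f$ in (3.5) gives (1.2).\qed
\enddemo

\subhead 3.2 Regularity of the boundary values \endsubhead

The remaining assertion of Theorem A is deduced in \cite{G11} from the work of Shamir \cite{S68}. Here is a direct proof by the method of \cite{S97}.

\proclaim{Proposition 3.2} If $u\in D(\wA)$, then $\varphi=\gamma_0u$ lies in $H_0^{1-\varepsilon}(\Sigma_+)$ for every $\varepsilon>0$.
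\endproclaim

\demo{Proof} Near a point of $\Sigma_+$, take coordinates $y_1,\dots,y_m$ on $\Sigma$ in which $\Sigma\setminus\Sigma_+$ is either empty or given by $y_m>0$. Let $\theta$ and $\eta\ge0$ be smooth and compactly supported in the chart, with $\eta=1$ near the support of $\theta$. It suffices to show that $\psi=\theta\varphi\in H^{1-\varepsilon}$ for $0<\varepsilon<\frac12$.

Fix $k\le m$. Extend $\eta\,\partial/\partial y_k$ to a smooth vector field on $\comega$, and let $\Phi_h$ be its flow. The field is tangent to $\Sigma$, so $\Phi_h$ is a diffeomorphism of $\comega$. For $h>0$ it maps $\Sigma\setminus\Sigma_+$ into itself. Hence $u_h=u\circ\Phi_h\in V$, and
$$
a_\chi[u_h-u]=a_\chi[u_h]-a_\chi[u]-2\operatorname{Re}(Au,u_h-u).
$$
A change of variables writes $a_\chi[u_h]$ as a form in $u$ with coefficients that are smooth in $h$. Thus $a_\chi[u_h]-a_\chi[u]=O(h)$. Also $\|u_h-u\|_0\le Ch\|u\|_1$. It follows that $\|u_h-u\|_1^2=O(h)$.

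For small $h>0$,
$$
\psi(\cdot+he_k)-\psi=(\theta\circ\Phi_h)\gamma_0(u_h-u)+(\theta\circ\Phi_h-\theta)\varphi .
$$
Taking $H^{\frac12}$-norms, we find
$$
\int_{{\Bbb R}^m}|e^{ih\xi_k}-1|^2(1+|\xi|)|\hat\psi(\xi)|^2\,d\xi\le C\min\{h,1\}.
$$
This holds for all $h>0$, since the left side is bounded. Multiply by $h^{2\varepsilon-2}$ and integrate over $h>0$. By scaling, the result is $\int|\xi_k|^{1-2\varepsilon}(1+|\xi|)|\hat\psi|^2\,d\xi<\infty$. Summation over $k$ gives $\psi\in H^{1-\varepsilon}$.\qed
\enddemo

Propositions 3.1 and 3.2 prove Theorem A.

\head 4. Spectral asymptotics \endhead

\subhead 4.1 Birman's quotient \endsubhead

For $\varphi\in H^{\frac12}(\Sigma)$, let $K\varphi\in H^1(\Omega)$ solve $Az=0$, $\gamma_0z=\varphi$. The decomposition $V=H_0^1(\Omega)\oplus K(Y)$ is orthogonal for $a_\chi$. For $f\in L_2(\Omega)$, the function $\wA^{-1}f$ represents the functional $v\mapsto(f,v)$ on $V$. Its component in $H_0^1(\Omega)$ is therefore $A_\gamma^{-1}f$, and its other component $G_0f$ represents the same functional on $K(Y)$.

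This means that $G_0=TT^*$, where $T$ is the compact inclusion of $(K(Y),a_\chi)$ in $L_2(\Omega)$. So the numbers $\mu_j=s_j(G_0)$ are the eigenvalues of $T^*T$, and
$$
\gathered
\mu_j=\max_{\dim F=j}\ \min_{\varphi\in F\setminus\{0\}}R(\varphi)
=\min_{\operatorname{codim}F<j}\ \max_{\varphi\in F\setminus\{0\}}R(\varphi),\\
R(\varphi)=\|K\varphi\|_0^2\big/a_\chi[K\varphi],
\endgathered\tag4.1
$$
where $F$ runs through closed subspaces of $Y$.

\subhead 4.2 Approximation of the Poisson operator \endsubhead

The set $\Sigma_+$ plays no role in this step. Normal coordinates for $g$ identify a neighborhood of $\Sigma$ in $\comega$ with a collar $\Sigma\times[0,\delta]$, on which
$$
g=dt^2+g_t,\qquad dx=J\,d\sigma\,dt,\qquad J|_{t=0}=1.
$$
This fixes the density $d\sigma$ to be used in (2.2). For $A=-\Delta+a_0$, $t$ is the distance to $\Sigma$ and $d\sigma$ is the surface measure. For $v$ supported in the collar,
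$$
a[v]=\int_0^\delta\!\!\int_\Sigma\bigl(|\partial_tv|^2+|d_{x'}v|_{g_t}^2+a_0|v|^2\bigr)J\,d\sigma\,dt.\tag4.2
$$

Let $B^2$ be the operator in $L_2(\Sigma,d\sigma)$ defined by the form (2.2) taken over all of $\Sigma$, and let $B\ge1$ be its square root. We give $H^s(\Sigma)$ the norm
$$
|\varphi|_s=\|B^s\varphi\|_{L_2(\Sigma,d\sigma)}.
$$
By (4.2), $A$ has in the collar the form
$$
A=-\partial_t^2+B^2+tD(t)+c_1\partial_t+c_0,\tag4.3
$$
where $c_0,c_1$ are smooth functions and $D(t)$ is a smooth family of differential operators on $\Sigma$ of order at most $2$.

Fix a real $\zeta\in C_0^\infty([0,\delta))$ equal to $1$ near $0$, and define
$$
E\varphi=\zeta(t)e^{-tB}\varphi,\qquad W=E-K.
$$

\proclaim{Lemma 4.1} For $\varphi\in H^{\frac12}(\Sigma)$,
$$
\align
2\|E\varphi\|_0^2&=|\varphi|_{-\frac12}^2+O(|\varphi|_{-1}^2),\tag4.4\\
\|W\varphi\|_1&\le C|\varphi|_{-\frac12},\tag4.5\\
a_\chi[K\varphi]&=|\varphi|_{\frac12}^2+O(|\varphi|_0^2).\tag4.6
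\endalign
$$
\endproclaim

\demo{Proof} By density we may take $\varphi$ smooth. Put $U(t)=e^{-tB}\varphi$, so that $\partial_tU=-BU$. Expansion in eigenfunctions of $B$ gives
$$
\int_0^\infty t^l|U|_s^2\,dt=\frac{l!}{2^{l+1}}\,|\varphi|_{s-(l+1)/2}^2,\qquad l=0,1,2,\dots\tag4.7
$$
On $t\ge0$ we have $\zeta^2J=1+O(t)$ and $\zeta'=O(t)$, and in the collar $g_t=g_0+O(t)$. Hence
$$
\align
\|E\varphi\|_0^2&=\int_0^\infty|U|_0^2\,dt+O\Bigl(\int_0^\infty t|U|_0^2\,dt\Bigr),\\
a[E\varphi]&=\int_0^\infty\bigl(|\partial_tU|_0^2+|U|_1^2\bigr)dt+O\Bigl(\int_0^\infty\bigl(t|U|_1^2+|U|_0^2\bigr)dt\Bigr).
\endalign
$$
By (4.7), the first line is (4.4). Since $|\partial_tU|_0=|U|_1$, the second says that $a[E\varphi]=|\varphi|_{\frac12}^2+O(|\varphi|_0^2)$.

Next, $(-\partial_t^2+B^2)U=0$, so (4.3) gives $|AE\varphi(t)|_s\le C_s(t|U|_{s+2}+|U|_{s+1})$. By (4.7),
$$
\int_0^\delta t^2|AE\varphi(t)|_s^2\,dt\le C_s|\varphi|_{s-\frac12}^2.\tag4.8
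$$
The function $w=W\varphi$ lies in $H_0^1(\Omega)$, so $a(K\varphi,w)=0$. From (4.8) with $s=0$ and Hardy's inequality (2.1) we get
$$
a[w]=a(E\varphi,w)=(AE\varphi,w)\le\|tAE\varphi\|_0\,\|w/t\|_0\le C|\varphi|_{-\frac12}\|w\|_1,
$$
where the weighted norms are taken over the collar. This proves (4.5). Finally,
$$
a_\chi[K\varphi]=a[E\varphi]-a[w]+(b\varphi,\varphi)_{L_2(\Sigma)},
$$
which proves (4.6).\qed
\enddemo

\subhead 4.3 Comparison with the Dirichlet and Neumann problems on $\Sigma_+$ \endsubhead

Lemma 4.1 points to the quotient $Q(\varphi)=|\varphi|_{\frac12}/|\varphi|_{-\frac12}$. The next lemma deals with the condition that $\varphi$ be supported in $\Sigma_+$.

\proclaim{Lemma 4.2} For every $j\ge1$, $Y$ has a subspace $Y_j^D$ of dimension $j$ and a closed subspace $Y_j^N$ of codimension less than $j$ such that, for $\varphi\ne0$,
$$
\align
Q(\varphi)&\le|\varphi|_1/|\varphi|_0\le\beta_j^D\quad\text{on }Y_j^D,\tag4.9\\
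Q(\varphi)&\ge|\varphi|_0/|\varphi|_{-1}\ge\beta_j^N\quad\text{on }Y_j^N.\tag4.10
\endalign
$$
\endproclaim

\demo{Proof} Put $q_s=|\varphi|_s/|\varphi|_{s-\frac12}$. The Cauchy--Schwarz inequality $|\varphi|_s^2\le|\varphi|_{s-\frac12}|\varphi|_{s+\frac12}$ says that $q_s\le q_{s+\frac12}$. Thus
$$
q_{-\frac12}\,q_0\le q_0\,q_{\frac12}\le q_{\frac12}\,q_1,
$$
which gives the first inequality in each of (4.9) and (4.10).

Let $Y_j^D$ be spanned by the first $j$ Dirichlet eigenfunctions of (2.2), extended by zero. They belong to $H_0^1(\Sigma_+)\subset Y$, and $|\varphi|_1\le\beta_j^D|\varphi|_0$ on their span.

Let $\Pi$ be the orthogonal projection in $L_2(\Sigma_+,d\sigma)$ onto the span of the first $j-1$ Neumann eigenfunctions. Set $Y_j^N=\{\varphi\in Y\mid\Pi r^+\varphi=0\}$. For $\psi\in H^1(\Sigma)$, the value of (2.2) at $r^+\psi$ is at most $|\psi|_1^2$. Hence $(1-\Pi)r^+\psi$ has $L_2$-norm at most $|\psi|_1/\beta_j^N$. A function $\varphi\in Y_j^N$ vanishes outside $\Sigma_+$, so
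$$
\Bigl|\int_\Sigma\varphi\,\overline\psi\,d\sigma\Bigr|
=\Bigl|\int_{\Sigma_+}\varphi\,\overline{(1-\Pi)r^+\psi}\,d\sigma\Bigr|
\le|\varphi|_0\,|\psi|_1/\beta_j^N .
$$
The supremum over $|\psi|_1=1$ gives $|\varphi|_{-1}\le|\varphi|_0/\beta_j^N$.\qed
\enddemo

\subhead 4.4 The asymptotic formula \endsubhead

\demo{Proof of Theorem B} First let $\lambda=0$. By (4.5) and Rellich's theorem, $W$ extends to a compact operator $H^{-\frac12}(\Sigma)\to L_2(\Omega)$. The inclusions $H^{-\frac12}(\Sigma)\subset H^{-1}(\Sigma)$ and $H^{\frac12}(\Sigma)\subset L_2(\Sigma)$ are compact too. Each of these three maps therefore has arbitrarily small norm on a suitable closed subspace of finite codimension.

Let $0<\varepsilon<1$, and intersect three such subspaces with $Y$. By (4.4), (4.6) and $K=E-W$, we obtain a closed subspace $F\subset Y$ of finite codimension $k$ on which
$$
(1-\varepsilon)Q(\varphi)^{-2}\le2R(\varphi)\le(1+\varepsilon)Q(\varphi)^{-2}.
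$$
For $j>k$, the space $F\cap Y_{j+k}^D$ has dimension at least $j$, and $F\cap Y_{j-k}^N$ has codimension less than $j$. So (4.1) and Lemma 4.2 give
$$
\frac{1-\varepsilon}{(\beta_{j+k}^D)^2}\le2\mu_j\le\frac{1+\varepsilon}{(\beta_{j-k}^N)^2}.\tag4.11
$$
Let $j\to\infty$ using (2.3), and then let $\varepsilon\to0$. We obtain $\mu_jj^{2/m}\to(2\kappa^2)^{-1}=C_{0,+}^{2/m}$.

For general $\lambda$, multiplying out shows that
$$
G_0=(1-\lambda\wA^{-1})\,G_\lambda\,(1-\lambda A_\gamma^{-1}).
$$
The outer factors are invertible, and both they and their inverses differ from $1$ by compact operators. Each of these four operators is thus the sum of an operator of norm at most $1+\varepsilon$ and one of finite rank. Hence there is an $l$, independent of $j$, with
$$
s_{j+l}(G_0)\le(1+\varepsilon)^2s_j(G_\lambda),\qquad s_{j+l}(G_\lambda)\le(1+\varepsilon)^2s_j(G_0).
$$
Since $\varepsilon$ is arbitrary, (1.3) follows.\qed
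\enddemo

\subhead 4.5 A remainder estimate \endsubhead

A duality argument of Aubin--Nitsche type makes the compactness step quantitative.

\proclaim{Theorem 4.3} One has $s_j(G_0)=C_{0,+}^{2/m}j^{-2/m}+O(j^{-3/m})$ for $j\to\infty$.
\endproclaim

\demo{Proof} Let $\varphi,\psi$ be smooth, and put $v=A_\gamma^{-1}W\varphi\in H^2(\Omega)\cap H_0^1(\Omega)$. Apply (4.8) with $s=-1$, and (2.1) to $v$ as a function of $t$ with values in $H^1(\Sigma)$. This gives
$$
\|W\varphi\|_0^2=a(W\varphi,v)=(AE\varphi,v)\le C|\varphi|_{-\frac32}\|v\|_2\le C'|\varphi|_{-\frac32}\|W\varphi\|_0 .
$$
Thus $\|W\varphi\|_0\le C'|\varphi|_{-\frac32}$, and $|(W\varphi,E\psi)|\le C|\varphi|_{-\frac32}|\psi|_{-\frac12}$. By (2.1), (4.5) and (4.7), we also have
$$
|(W\varphi,E\psi)|\le\|W\varphi/t\|_0\,\|tE\psi\|_0\le C|\varphi|_{-\frac12}|\psi|_{-\frac32}.
$$
Interpolation between the two bounds yields $|(W\varphi,E\psi)|\le C|\varphi|_{-1}|\psi|_{-1}$. Together with Lemma 4.1, this gives a $c>0$ such that for all $\varphi\in H^{\frac12}(\Sigma)$,
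$$
\bigl|2\|K\varphi\|_0^2-|\varphi|_{-\frac12}^2\bigr|\le c|\varphi|_{-1}^2,\qquad
\bigl|a_\chi[K\varphi]-|\varphi|_{\frac12}^2\bigr|\le c|\varphi|_0^2.\tag4.12
$$

From now on let $|\varphi|_0=1$. For $\varphi\in Y_j^N$ and $\beta=\beta_j^N>c$, we have $|\varphi|_{-1}\le1/\beta$. Cauchy--Schwarz then gives $|\varphi|_{-\frac12}^2\le1/\beta$ and $|\varphi|_{\frac12}^2\ge\beta$. By (4.1) and (4.12),
$$
2\mu_j\le\frac{\beta+c}{\beta^2(\beta-c)},\qquad\beta=\beta_j^N.\tag4.13
$$

Let $k$ be the number of eigenvalues of $B$ below $2c$. The elements of $Y_{j+k}^D$ orthogonal to the corresponding eigenfunctions form a space of dimension at least $j$. On this space, $|\varphi|_{\frac12}^2\le|\varphi|_1\le\beta_{j+k}^D$. Since $x^{-1}-cx^{-2}\ge(x+2c)^{-1}$ for $x\ge2c$, (4.12) and Cauchy--Schwarz in $L_2(\Sigma,d\sigma)$ give
$$
2\|K\varphi\|_0^2\ge((B+2c)^{-1}\varphi,\varphi)\ge((B+2c)\varphi,\varphi)^{-1}\ge(\beta_{j+k}^D+2c)^{-1}.
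$$
Moreover $a_\chi[K\varphi]\le\beta_{j+k}^D+c$, so
$$
2\mu_j\ge(\beta_{j+k}^D+2c)^{-2}.\tag4.14
$$
Here $k$ is fixed, so $\beta_j^N$ and $\beta_{j+k}^D$ both equal $\kappa j^{1/m}+O(1)$ by Section 2.2. The theorem follows from (4.13) and (4.14).\qed
\enddemo

\Refs
\widestnumber\key{GKLP22}

\ref\key BKPS10 \by R. Ba\~nuelos, T. Kulczycki, I. Polterovich and B. Siudeja \paper Eigenvalue inequalities for mixed Steklov problems \jour Amer. Math. Soc. Transl. Ser. 2 \vol 231 \yr 2010 \pages 19--34 \endref

\ref\key B62 \by M. Sh. Birman \paper Perturbations of the continuous spectrum of a singular elliptic operator by varying the boundary and the boundary conditions \jour Vestnik Leningrad. Univ. \vol 17 \yr 1962 \pages 22--55 \endref

\ref\key BS79 \by M. Sh. Birman and M. Z. Solomyak \paper Asymptotic behavior of the spectrum of variational problems on solutions of elliptic equations \jour Siberian Math. J. \vol 20 \yr 1979 \pages 1--15 \endref

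\ref\key CS05 \by Z.-Q. Chen and R. Song \paper Two-sided eigenvalue estimates for subordinate processes in domains \jour J. Funct. Anal. \vol 226 \yr 2005 \pages 90--113 \endref

\ref\key CH53 \by R. Courant and D. Hilbert \book Methods of Mathematical Physics, Vol. I \publ Interscience \yr 1953 \endref

\ref\key GKLP22 \by A. Girouard, M. Karpukhin, M. Levitin and I. Polterovich \paper The Dirichlet-to-Neumann map, the boundary Laplacian, and H\"ormander's rediscovered manuscript \jour J. Spectr. Theory \vol 12 \yr 2022 \pages 195--225 \endref

\ref\key G68 \by G. Grubb \paper A characterization of the non-local boundary value problems associated with an elliptic operator \jour Ann. Scuola Norm. Sup. Pisa \vol 22 \yr 1968 \pages 425--513 \endref

\ref\key G11 \by G. Grubb \paper The mixed boundary value problem, Krein resolvent formulas and spectral asymptotic estimates \jour J. Math. Anal. Appl. \vol 382 \yr 2011 \pages 339--363 \endref

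\ref\key G15 \by G. Grubb \paper Spectral results for mixed problems and fractional elliptic operators \jour J. Math. Anal. Appl. \vol 421 \yr 2015 \pages 1616--1634 \endref

\ref\key KLS19 \by M. Kwa\'snicki, R. S. Laugesen and B. A. Siudeja \paper P\'olya's conjecture fails for the fractional Laplacian \jour J. Spectr. Theory \vol 9 \yr 2019 \pages 127--135 \endref

\ref\key LM68 \by J.-L. Lions and E. Magenes \book Probl\`emes aux limites non homog\`enes et applications, Vol. 1 \publ Dunod \yr 1968 \endref

\ref\key N22 \by A. I. Nazarov \paper On comparison of fractional Laplacians \jour Nonlinear Anal. \vol 218 \yr 2022 \finalinfo article 112790 \endref

\ref\key PS19 \by L. Provenzano and J. Stubbe \paper Weyl-type bounds for Steklov eigenvalues \jour J. Spectr. Theory \vol 9 \yr 2019 \pages 349--377 \endref

\ref\key SV97 \by Yu. Safarov and D. Vassiliev \book The Asymptotic Distribution of Eigenvalues of Partial Differential Operators \publ Amer. Math. Soc. \yr 1997 \endref

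\ref\key S97 \by G. Savar\'e \paper Regularity and perturbation results for mixed second order elliptic problems \jour Comm. Partial Differential Equations \vol 22 \yr 1997 \pages 869--899 \endref

\ref\key S68 \by E. Shamir \paper Regularization of mixed second-order elliptic problems \jour Israel J. Math. \vol 6 \yr 1968 \pages 150--168 \endref

\ref\key S85 \by T. A. Suslina \paper Asymptotics of the spectrum for variational problems on the solutions of elliptic equation in the domain with piecewise smooth boundary \jour Zap. Nauchn. Sem. LOMI \vol 147 \yr 1985 \pages 179--183 \endref

\endRefs
\enddocument
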